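\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vv}{\boldsymbol{v}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tsp}{tsp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Equivalence of hybrid and degenerating limits]{A short proof of the equivalence of hybrid and degenerating limit theorems for equilibrium measures}
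\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{hybrid limit, degenerating limit, equilibrium measure, Berkovich projective line}


\begin{abstract}
Okuyama proved that the hybrid and the degenerating limit theorems for
equilibrium measures of rational functions imply each other, both for
meromorphic families and for sequences. We give a short proof in which
both implications, in both settings, come from one inequality valid for
arbitrary probability measures.
\end{abstract}
\maketitle

\section{Introduction}

A rational function $f$ of degree $d>1$ on $\bP^1(\bC)$ has a canonical
equilibrium measure $\mu_f$, its unique measure of maximal entropy.
A degeneration of $f$, along a meromorphic family or a sequence,
determines a rational function $\phi$ over a non-archimedean field $K$,
with an equilibrium measure $\nu_\phi$ on the Berkovich projective line
$\sP^1_K$. The hybrid limit theorem says that $\mu_f$ tends to
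$\nu_\phi$ in a space having both kinds of projective lines as fibers.
The degenerating limit theorem says that on $\bP^1(\bC)$ itself, $\mu_f$
tends to a sum of atoms whose masses are read off from $\nu_\phi$.
Okuyama \cite{O} recently showed that the two theorems are equivalent.
We give a simpler proof of his results, which are stated below as
Theorems \ref{th:mer} and \ref{th:seq} and Corollary \ref{th:model}.
Each statement is derived from the other; we never use that they are
known to hold.

\subsection{Preliminaries}
Fix $d>1$, and let $\Rat_d\subset\bP^{2d+1}_{\bZ}$ be the scheme of
rational functions of degree $d$. We write $|\cdot|_\infty$ for the
usual absolute value on $\bC$.

The Berkovich projective line $\sP^1_A$ over a Banach ring $A$ is a
compact Hausdorff space glued from two affine charts. The chart with
coordinate $z$ consists of the multiplicative seminorms $|\cdot|_x$ on
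$A[z]$ bounded on $A$ by its norm, with the topology of pointwise
convergence. A bounded homomorphism $A\to B$ induces a continuous map
$\sP^1_B\to\sP^1_A$. See \cite{Ber,FG}.

Let $K$ be an algebraically closed field, complete for a non-trivial
non-archimedean absolute value. For $a\in K$, we regard $|z-a|$ as a
continuous function $\sP^1_K\to[0,+\infty]$. The point $\xi_{a,R}$ is
the supremum norm on the disk of center $a$ and radius $R>0$, and
$\xi_g=\xi_{0,1}$ is the Gauss point. The components of
$\sP^1_K\setminus\{\xi_g\}$ are the open sets $\{|z-a|<1\}$ with
$|a|\le1$, and $\{|z|>1\}$. They are denoted by $U(\Vv)$, where $\Vv$
runs over the set $T_{\xi_g}\sP^1_K$ of directions at $\xi_g$, a copy of
the projective line over the residue field of $K$.
The equilibrium measure of $\phi\in\Rat_d(K)$ is
\begin{gather}
 \nu_\phi=\lim_{n\to\infty}d^{-n}(\phi^n)^*\delta_{\xi_g},
 \label{eq:def}
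\end{gather}
where pullback counts preimages with their local degrees. From dynamics
we need only the standard identities
\begin{gather*}
 \phi^*\nu_\phi=d\,\nu_\phi,\qquad \phi_*\nu_\phi=\nu_\phi,\qquad
 \nu_{M\circ\phi\circ M^{-1}}=M_*\nu_\phi,\qquad
 \mu_{M\circ f\circ M^{-1}}=M_*\mu_f,
\end{gather*}
where $M$ is a M\"obius transformation over $K$ or $\bC$, respectively
(see \cite[Chapter 10]{BR} and \cite{FRL}).

All measures are Radon measures on compact Hausdorff spaces. By inner
regularity, the measure of any disjoint union of open sets is the sum of
their measures. For the same reason, the portmanteau inequalities hold
for a weak limit $m=\lim m_i$ of probability measures along any filter:
$m(V)\le\liminf m_i(V)$ for open $V$, and $m(C)\ge\limsup m_i(C)$ for
closed $C$.

\subsection{Meromorphic families}
Fix $r\in(0,1)$, and give $\bC((t))$ the $t$-adic absolute value with
$|t|_r=r$. Let $\bL$ be the completion of its algebraic closure, and
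$p:\sP^1_{\bL}\to\sP^1_{\bC((t))}$ the projection. By the
Newton--Puiseux theorem, the ring $\bC[t^{\bQ}]$ of finite sums
$\sum c_qt^q$, $q\in\bQ$, is dense in $\bL$. The residue field of $\bL$
is $\bC$, so $T_{\xi_g}\sP^1_{\bL}\cong\bP^1(\bC)$.

Let $A_r$ be the Banach ring of series $\sum a_jt^j\in\bC((t))$ whose
norm $\sum_{a_j\ne0}\max\{1,|a_j|_\infty\}r^j$ is finite. Its Berkovich
spectrum is the disk $\{|t|_\infty\le r\}$, where $0$ corresponds to
$|\cdot|_r$, and $t\ne0$ to
$a\mapsto|a(t)|_\infty^{(\log r)/\log|t|_\infty}$. The fibers of the
hybrid line $\sP^1_{A_r}$ over these points are the images of embeddings
\begin{gather*}
 \iota_0:\sP^1_{\bC((t))}\to\sP^1_{A_r}
 \quad\text{and}\quad
 \psi_t:\bP^1(\bC)\to\sP^1_{A_r}.
\end{gather*}
The first is induced by $A_r\subset\bC((t))$, and the second is given by
$|P|_{\psi_t(z)}=|P(t,z)|_\infty^{(\log r)/\log|t|_\infty}$
(\cite[Proposition 1.1 and Theorem 1.2]{F}). A \emph{meromorphic family}
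is an element $\phi$ of $\Rat_d(\Frac\bC\{t\})\subset\Rat_d(\bL)$, where
$\bC\{t\}$ denotes the convergent power series. It has a value
$\phi_t\in\Rat_d(\bC)$ at every small $t\ne0$.

\begin{mainth}[{\cite[Theorem 1]{O}}]\label{th:mer}
Each of the two assertions below implies the other.
\begin{enumerate}[(i)]
\item Every meromorphic family $\phi$ satisfies
$\lim_{t\to0}(\psi_t)_*\mu_{\phi_t}=(\iota_0)_*p_*\nu_\phi$
weakly on $\sP^1_{A_r}$.
\item Every meromorphic family $\phi$ with $\nu_\phi(\{\xi_g\})=0$
satisfies
\begin{gather*}
 \lim_{t\to0}\mu_{\phi_t}
 =\sum_{\Vv\in T_{\xi_g}\sP^1_{\bL}}\nu_\phi\bigl(U(\Vv)\bigr)\,\delta_{\Vv}
 \quad\text{weakly on }\bP^1(\bC).
\end{gather*}
\end{enumerate}
\end{mainth}

There is also a version on models. A \emph{model} $Y$ is the result of
finitely many point blow-ups of $\bP^1(\bC)\times\bD$ over $t=0$, where
$\bD$ is the open unit disk. The same blow-ups of $\bP^1_{\bC[[t]]}$
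give a scheme $Y^{\alg}$, and the closed points of its special fiber
$Y^{\alg}_0$ form the fiber $Y_0$ of $Y$ over $0$. A point
$\xi\in\sP^1_{\bC((t))}$ defines a point of $\bP^1$ with values in its
completed residue field $\cH(\xi)$. By properness, this extends over the
valuation ring to a morphism $\Spec\cH(\xi)^\circ\to Y^{\alg}$, and
$\red_Y(\xi)\in Y_0^{\alg}$ is the image of the closed point. Let $S(Y)$
be the set of $\xi$ for which $\red_Y(\xi)$ is not closed, that is, is
the generic point of a component of $Y_0^{\alg}$. We view $\mu_{\phi_t}$
as a measure on the fiber of $Y$ over $t$.

\begin{maincoro}[{\cite[Corollary 1]{O}}]\label{th:model}
A third equivalent form of (i) and (ii) in Theorem \ref{th:mer} is:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Every meromorphic family $\phi$ and every model $Y$ with
$(p_*\nu_\phi)(S(Y))=0$ satisfy
\begin{gather*}
 \lim_{t\to0}\mu_{\phi_t}
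 =\sum_{c\in Y_0}(p_*\nu_\phi)\bigl(\red_Y^{-1}(c)\bigr)\,\delta_c
 \quad\text{weakly on }Y.
\end{gather*}
\end{enumerate}
\end{maincoro}

Assertion (i) is a theorem of Favre \cite[Theorem B]{F}. Assertion (ii)
is due to DeMarco and Faber \cite[Theorem B]{DF}, whose proof was
completed in \cite{ODF}. That (i) yields (ii) was announced in the
introduction of \cite{F}. For other comparisons between limits on models
and on hybrid spaces, see \cite{PS} and \cite[\S6]{Bou}.

\subsection{Degenerating sequences}
Let $\epsilon=(\epsilon_n)_n$ be a sequence in $(0,1]$ with
$\epsilon_n\to0$, and let $\cU$ be a non-principal ultrafilter on $\bN$.
We use the following construction of Favre and Gong \cite{FG}. The
complex sequences $a=(a_n)_n$ whose norm
$\sup_n|a_n|_\infty^{\epsilon_n}$ is finite form a Banach ring
$A^\epsilon$. Its Berkovich spectrum is the space $\beta\bN$ of
ultrafilters on $\bN$, so there is a continuous structure map
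$\pi:\sP^1_{A^\epsilon}\to\beta\bN$. The quotient
$\cH=\cH_\epsilon(\cU)$ of $A^\epsilon$ by the kernel of the seminorm
$\lim_{n\to\cU}|a_n|_\infty^{\epsilon_n}$ is a complete, algebraically
closed, non-trivially valued non-archimedean field. We write $a_\cU$ for
the class of $a$. The fibers of $\pi$ over $\cU$ and over $n\in\bN$ are
the images of embeddings
\begin{gather*}
 \iota_\cU:\sP^1_{\cH}\to\sP^1_{A^\epsilon}
 \quad\text{and}\quad
 j_n:\bP^1(\bC)\to\sP^1_{A^\epsilon}.
\end{gather*}
The first is induced by $A^\epsilon\to\cH$, and the second is given by
$|P|_{j_n(z)}=|P_n(z)|_\infty^{\epsilon_n}$. An element
$f\in\Rat_d(A^\epsilon)$ has specializations $f_n\in\Rat_d(\bC)$ and
$f_\cU\in\Rat_d(\cH)$.

Along $\cU$, we have $a_n\to0$ if $|a_\cU|<1$, and $a_n\to\infty$ if
$|a_\cU|>1$. Hence the \emph{tangent specialization}
$\tsp_\cU:T_{\xi_g}\sP^1_{\cH}\to\bP^1(\bC)$ is well defined by
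\begin{gather}
 \tsp_\cU(\Vv)=\lim_{n\to\cU}a_n
 \quad\text{whenever }a_\cU\in U(\Vv).
 \label{eq:tsp}
\end{gather}

\begin{mainth}[{\cite[Theorem 2]{O}}]\label{th:seq}
Each of the two assertions below implies the other.
\begin{enumerate}[(i)]
\item For all $\epsilon$ and $\cU$ as above, every
$f\in\Rat_d(A^\epsilon)$ satisfies
$\lim_{n\to\cU}(j_n)_*\mu_{f_n}=(\iota_\cU)_*\nu_{f_\cU}$
weakly on $\sP^1_{A^\epsilon}$.
\item For all $\epsilon$ and $\cU$ as above, every
$f\in\Rat_d(A^\epsilon)$ with $\nu_{f_\cU}(\{\xi_g\})=0$ satisfies
\begin{gather*}
 \lim_{n\to\cU}\mu_{f_n}
 =\sum_{\Vv\in T_{\xi_g}\sP^1_{\cH}}
 \nu_{f_\cU}\bigl(U(\Vv)\bigr)\,\delta_{\tsp_\cU(\Vv)}
 \quad\text{weakly on }\bP^1(\bC).
\end{gather*}
\end{enumerate}
\end{mainth}

Here (i) is due to Favre and Gong \cite{FG}, and (ii) sharpens
\cite[Theorem A]{DF}.

In \cite{O}, the passage from hybrid to complex limits is carried out
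three times, for families, for models, and for sequences. The converse
approximates a test function by sums of radial functions, using the
Stone--Weierstrass theorem, and transports the approximation to nearby
complex fibers, through a ramified cover of the hybrid line in the case
of families.

Our proof needs no approximation. Along an ultrafilter, \emph{every}
sequence of probability measures has a hybrid limit by compactness, so
the limit has only to be identified. One inequality
(Lemma \ref{th:key}) bounds it by the atoms of complex limits. Read in
one direction, the inequality determines the complex limits, and read in
the other, it determines the hybrid limit. Families are handled by the
same lemmas, after restriction to a sequence of parameters.

We keep two devices from \cite{O}. One is to measure disks by
conjugating with $(z-a)/b$, after a base change if necessary. The other
is to identify a probability measure from lower bounds of total mass one
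(cf.\ also \cite[\S2]{DF}). That a sequence of parameters makes $\cH$ an
extension of $\bC((t))$ is observed in the introduction of \cite{FG}.
For a similar use of weak compactness on hybrid spaces, see
\cite[\S3.4]{Sh}.

\subsection*{Organization of the paper}
Section \ref{sec:lemmas} contains the inequality and its two readings.
Section \ref{sec:mer} applies them to families and models, and
Section \ref{sec:seq} to sequences.

\section{Preliminary lemmas}\label{sec:lemmas}

The first two lemmas are standard (cf.\ \cite[Lemma 2.1]{O} for the
first), and we prove them for completeness. In both, $K$ is as in the
introduction.

\begin{lemma}\label{th:atom}
If $\phi\in\Rat_d(K)$ and $\nu_\phi(\{\xi_g\})>0$, then
$\nu_\phi=\delta_{\xi_g}$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, $\phi^\ell(\xi_g)=\xi_g$ for some $\ell\ge1$.
Evaluating $(\phi^\ell)^*\nu_\phi=d^\ell\nu_\phi$ on $\{\xi_g\}$ shows
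that $\phi^\ell$ has local degree $d^\ell$ at $\xi_g$. So
$(\phi^\ell)^*\delta_{\xi_g}=d^\ell\delta_{\xi_g}$, and \eqref{eq:def}
gives the claim.
\end{proof}

\begin{lemma}\label{th:disks}
Let $S$ be dense in $K$. A probability measure on $\sP^1_K$ is
determined by its values on the disks $\{|z-a|\le R\}$, $a\in S$,
$R\ge0$.
\end{lemma}

\begin{proof}
Any two such disks are nested or disjoint. By Dynkin's $\pi$--$\lambda$
theorem, the measure is therefore determined on the $\sigma$-algebra
$\Sigma$ they generate. The functions $|z-a|$, $a\in S$, are continuous
and $\Sigma$-measurable. They separate points, because polynomials over
$K$ split and $S$ is dense. As $\sP^1_K$ is compact, they generate its
topology, so $\Sigma$ contains a base of open sets. Thus between a
compact set and any open set containing it there is a member of
$\Sigma$. By inner regularity, the measure is determined on open sets,
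and hence on Borel sets.
\end{proof}

For the rest of this section, fix $\epsilon$, $\cU$, and \emph{arbitrary}
probability measures $\mu_n$ on $\bP^1(\bC)$. Identify $\sP^1_{\cH}$
with $\pi^{-1}(\cU)$. Probability measures on a compact space form a
weakly compact set, so weak limits along $\cU$ always exist. In
particular, we have the \emph{hybrid limit}
\begin{gather*}
 \lambda:=\lim_{n\to\cU}(j_n)_*\mu_n .
\end{gather*}
Since $\pi_*\lambda=\lim_{n\to\cU}\delta_n=\delta_\cU$, it is a
probability measure on $\sP^1_{\cH}$.

Let $g_n$ be maps from $\bP^1(\bC)$ to a topological space, and let
$x\in\sP^1_{\cH}$. We say that $g_n(z)\to c$ \emph{at $x$} if, for every
neighborhood $N$ of $c$, there is an open set $V\ni x$ in
$\sP^1_{A^\epsilon}$ such that $j_n(z)\in V$ implies $g_n(z)\in N$. By
the continuity of $\pi$, a sequence independent of $z$ tends at $x$ to
its limit along $\cU$. Moreover, for binary forms $P,Q$ of the same
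degree over $A^\epsilon$, evaluated in an affine chart containing $x$,
\begin{gather}
 |P|_x<|Q|_x\quad\Longrightarrow\quad P_n(z)/Q_n(z)\to0\text{ at }x.
 \label{eq:small}
\end{gather}
Indeed, for some $\rho\in(0,1)$ we have $|P|<\rho|Q|$ near $x$. At
$j_n(z)$ this reads $|P_n(z)/Q_n(z)|_\infty<\rho^{1/\epsilon_n}$, and
$\rho^{1/\epsilon_n}\to0$.

\begin{lemma}\label{th:key}
Let $g_n$ be continuous maps from $\bP^1(\bC)$ to a compact metric
space, and set $m:=\lim_{n\to\cU}(g_n)_*\mu_n$. If $g_n(z)\to c$ at
every point of a Borel set $E\subset\sP^1_{\cH}$, then
\begin{gather*}
 \lambda(E)\le m(\{c\}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $N$ be a closed ball about $c$. Taking a union over the points of
$E$, we get an open set $V\supset E$ in $\sP^1_{A^\epsilon}$ with
$j_n^{-1}(V)\subset g_n^{-1}(N)$ for all $n$. The portmanteau
inequalities give
\begin{gather*}
 \lambda(E)\le\lambda(V)\le\lim_{n\to\cU}\mu_n\bigl(j_n^{-1}(V)\bigr)
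 \le\lim_{n\to\cU}\mu_n\bigl(g_n^{-1}(N)\bigr)\le m(N).
\end{gather*}
Now shrink $N$ to $\{c\}$.
\end{proof}

Let $K\subset\cH$ be a complete, algebraically closed, non-trivially
valued subfield; it will be $\bL$ or $\cH$. Let
$p_K:\sP^1_{\cH}\to\sP^1_K$ be the projection, and set
$\lambda_K:=(p_K)_*\lambda$. Formula \eqref{eq:tsp}, with $a_\cU\in K$,
also defines $\tsp_\cU$ on $T_{\xi_g}\sP^1_K$. For a probability measure
$\nu$ on $\sP^1_K$, set
\begin{gather*}
 \widehat{\nu}:=\sum_{\Vv\in T_{\xi_g}\sP^1_K}
 \nu\bigl(U(\Vv)\bigr)\,\delta_{\tsp_\cU(\Vv)}.
\end{gather*}
This is an atomic measure on $\bP^1(\bC)$ of mass $1-\nu(\{\xi_g\})$.

A \emph{rescaling} is a map $M(z)=(z-a)/b$ with $a\in A^\epsilon$,
$b\in(A^\epsilon)^\times$, and $a_\cU,b_\cU\in K$. Its center is $a_\cU$
and its radius is $|b_\cU|$. It acts on $\sP^1_{A^\epsilon}$ and on
$\sP^1_K$ by homeomorphisms, compatibly with $p_K$, and
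$M\circ j_n=j_n\circ M_n$. So replacing $\mu_n$ by $(M_n)_*\mu_n$
replaces $\lambda_K$ by $M_*\lambda_K$.

\begin{lemma}\label{th:both}
\begin{enumerate}[(a)]
\item We have $\lim_{n\to\cU}\mu_n\ge\widehat{\lambda_K}$. In
particular, equality holds if $\widehat{\lambda_K}$ has mass one.
\item Let $\nu$ be a probability measure on $\sP^1_K$, and let $S$ be
dense in $K$. Suppose that for every $a\in S$ and for a dense set of
$R>0$, depending on $a$, some rescaling $M$ of center $a$ and radius $R$
satisfies
\begin{gather}
 \lim_{n\to\cU}(M_n)_*\mu_n=\widehat{M_*\nu}.
 \label{eq:hyp}
\end{gather}
Then $\lambda_K=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\bP^1(\bC)$, let $W_c\subset\sP^1_K$ be the union of the
$U(\Vv)$ with $\tsp_\cU(\Vv)=c$. Then $\widehat\nu(\{c\})=\nu(W_c)$ for
every $\nu$.

(a) Let $c\in\bC$ and $x\in p_K^{-1}(W_c)$. The direction containing
$p_K(x)$ contains some $a_\cU\in K$, and $\lim_{n\to\cU}a_n=c$ by
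\eqref{eq:tsp}. Thus $|a_\cU|\le1$ and $|z-a|_x<1$. By \eqref{eq:small},
$z-a_n\to0$ at $x$, so $z\to c$ at $x$. Since \eqref{eq:tsp} commutes
with inversion, the case $c=\infty$ is the case $c=0$ in the coordinate
$1/z$. Lemma \ref{th:key} with $g_n=\mathrm{id}$ now gives
$\lambda_K(W_c)\le(\lim_{n\to\cU}\mu_n)(\{c\})$ for every $c$.

(b) Let $a$, $R$, and $M$ be as in the hypothesis. Applying (a) to
$(M_n)_*\mu_n$ gives $\widehat{M_*\lambda_K}\le\widehat{M_*\nu}$. We
evaluate this at $0$ and at $\infty$. Since
\begin{gather*}
 \{|z|<1\}\subset W_0\subset\{|z|\le1\}
 \quad\text{and}\quad
 \{|z|>1\}\subset W_\infty\subset\{|z|\ge1\},
\end{gather*}
we obtain, taking complements in the second case,
\begin{gather*}
 \lambda_K(\{|z-a|<R\})\le\nu(\{|z-a|\le R\}),\qquad
 \nu(\{|z-a|<R\})\le\lambda_K(\{|z-a|\le R\}).
\end{gather*}
Letting $R$ decrease strictly to any $R_0\ge0$ within the dense set, we
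see that $\lambda_K$ and $\nu$ agree on $\{|z-a|\le R_0\}$. They are
equal by Lemma \ref{th:disks}.
\end{proof}

\section{Proofs of Theorem \ref{th:mer} and Corollary \ref{th:model}}\label{sec:mer}

Fix a meromorphic family $\phi$ and a non-principal ultrafilter $\cU$.
To prove a weak convergence as $t\to0$, it suffices to prove it along
$\cU$ for every sequence $t_n\to0$: if it fails, then along some sequence
the integrals of some test function stay away from the claimed limit. So
fix $t_n\to0$, with $0<|t_n|_\infty\le r$ and
$\phi_{t_n}\in\Rat_d(\bC)$. We apply Section \ref{sec:lemmas} to
\begin{gather*}
 \epsilon_n:=\frac{\log r}{\log|t_n|_\infty}
 \quad\text{and}\quad \mu_n:=\mu_{\phi_{t_n}}.
\end{gather*}

Choose a logarithm of each $t_n$, which defines $t_n^q$ for $q\in\bQ$.
Evaluation $a\mapsto(a(t_n))_n$ is a ring homomorphism into $A^\epsilon$
both on $\bC[t^{\bQ}]$ and on $A_r$. If $a\neq0$ in either ring has
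lowest term $ct^q$, then $a(t_n)\sim ct_n^q$, so
$|a(t_n)|_\infty^{\epsilon_n}\to r^q=|a|_r$. Hence both induced maps into
$\cH$ are isometric for $|\cdot|_r$. The first extends by continuity to
an embedding $\bL\subset\cH$. This agrees with the second on $A_r$,
because $\bC[t^{\pm1}]$ is $t$-adically dense in $A_r$.

We take $K=\bL$. Applying \eqref{eq:tsp} to the constants and to $1/t$
shows that $\tsp_\cU$ is the usual identification
$T_{\xi_g}\sP^1_{\bL}\cong\bP^1(\bC)$. So the limit asserted in (ii) is
$\widehat{\nu_\phi}$.

The homomorphism $A_r\to A^\epsilon$ does not increase norms, since each
$t_n$ is a point of the spectrum of $A_r$. It induces a continuous map
$\Theta:\sP^1_{A^\epsilon}\to\sP^1_{A_r}$, and by construction
$\Theta\circ j_n=\psi_{t_n}$ and
$\Theta\circ\iota_\cU=\iota_0\circ p\circ p_{\bL}$. Therefore
\begin{gather}
 \lim_{n\to\cU}(\psi_{t_n})_*\mu_n=\Theta_*\lambda
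 =(\iota_0)_*p_*\lambda_{\bL}.
 \label{eq:push}
\end{gather}

\begin{proof}[Proof of Theorem \ref{th:mer}]
Assume (i), and let $\nu_\phi(\{\xi_g\})=0$. By \eqref{eq:push},
$p_*\lambda_{\bL}=p_*\nu_\phi$. Each $U(\Vv)$ is $\{|z-c|<1\}$ with
$c\in\bC$, or $\{|z|>1\}$, and so is the preimage of an open set under
$p$. Hence $\widehat{\lambda_{\bL}}=\widehat{\nu_\phi}$, which has mass
one, and Lemma \ref{th:both}(a) gives (ii).

Conversely, assume (ii). By \eqref{eq:push}, it suffices to show that
$\lambda_{\bL}=\nu_\phi$. Fix $a\in\bC[t^{\bQ}]$. For $q\in\bQ$, consider
the rescaling $M(z)=(z-a)/t^q$ of radius $r^q$, and set
$\chi:=M\circ\phi\circ M^{-1}$, so that $\nu_\chi=M_*\nu_\phi$. By
Lemma \ref{th:atom}, $\nu_\chi(\{\xi_g\})>0$ forces
$\nu_\phi=\delta_{\xi_{a,r^q}}$. This happens for at most one $q$, which
we discard.

Choose $k\ge1$ with $a,t^q\in\bC[t^{\pm1/k}]$. The substitution
$t^u\mapsto t^{ku}$, $u\in\bQ$, extends to an automorphism $\sigma$ of
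$\bL$ over $\bC$ which raises absolute values to the $k$-th power.
Applying $\sigma$ to the coefficients of $\chi$ gives a meromorphic
family $\chi^\sigma$, whose value at $t_n^{1/k}$ is
$M_n\circ\phi_{t_n}\circ M_n^{-1}$. The formula
$|P^\sigma|_{\sigma(\xi)}=|P|_\xi^k$ defines a homeomorphism of
$\sP^1_{\bL}$ which fixes $\xi_g$, preserves each $U(\Vv)$, and
conjugates $\chi$ to $\chi^\sigma$ preserving local degrees. By
\eqref{eq:def}, it carries $\nu_\chi$ to $\nu_{\chi^\sigma}$. So (ii)
applies to $\chi^\sigma$ and gives
\begin{gather*}
 \lim_{n\to\infty}(M_n)_*\mu_n=\widehat{\nu_{\chi^\sigma}}
 =\widehat{\nu_\chi}=\widehat{M_*\nu_\phi}.
\end{gather*}
This is \eqref{eq:hyp} for a dense set of radii, and
Lemma \ref{th:both}(b) with $S=\bC[t^{\bQ}]$ yields
$\lambda_{\bL}=\nu_\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:model}]
For $Y=\bP^1(\bC)\times\bD$, the sets $p^{-1}(\red_Y^{-1}(c))$,
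$c\in Y_0$, are the $U(\Vv)$, and hence $p^{-1}(S(Y))=\{\xi_g\}$. So (ii)
is a special case of (iii).

Assume (i), so that $p_*\lambda_{\bL}=p_*\nu_\phi$, and let $Y$ be as in
(iii). Performing the blow-ups on $\bP^1\times\bA^1$ gives a surface
projective over $\bA^1$, which we embed as a closed subvariety of some
$\bP^N\times\bA^1$. Its part over $\bD$ is $Y$, and its base change to
$\bC[[t]]$ is $Y^{\alg}$. Over $t\ne0$ the embedding is
$(z,t)\mapsto([h_0:\dots:h_N],t)$, where the $h_i$ are binary forms of
the same degree over $\bC[t^{\pm1}]$ without common zeros.

Given $c\in Y_0$, choose linear coordinates with
$c=([1:0:\dots:0],0)$. A point of $\bP^N$ is reduced by dividing its
coordinates by one of largest absolute value and passing to the residue
field. Hence
\begin{gather*}
 \red_Y^{-1}(c)=\bigl\{\xi:|h_i|_\xi<|h_0|_\xi
 \text{ for }1\le i\le N\bigr\},
\end{gather*}
which is an open set. The maps $g_n(z):=(z,t_n)$ take values in the
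compact part of $Y$ over $\{|t|_\infty\le r\}$. By \eqref{eq:small},
$g_n(z)\to c$ at every point of $\sP^1_{\cH}$ lying over
$\red_Y^{-1}(c)$. So Lemma \ref{th:key} gives
\begin{gather*}
 \lim_{n\to\cU}(g_n)_*\mu_n\ge
 \sum_{c\in Y_0}(p_*\nu_\phi)\bigl(\red_Y^{-1}(c)\bigr)\,\delta_c .
\end{gather*}
The open sets $\red_Y^{-1}(c)$ partition the complement of $S(Y)$. Both
sides therefore have mass one, so they are equal.
\end{proof}

\section{Proof of Theorem \ref{th:seq}}\label{sec:seq}

\begin{proof}[Proof of Theorem \ref{th:seq}]
Given $\epsilon$, $\cU$, and $f$, we apply Lemma \ref{th:both} with
$K=S=\cH$, $\mu_n=\mu_{f_n}$, and $\nu=\nu_{f_\cU}$. For this $f$,
assertion (i) says that $\lambda=\nu$, and (ii) says that
$\lim_{n\to\cU}\mu_n=\widehat\nu$ if $\widehat\nu$ has mass one. So (i)
implies (ii) by Lemma \ref{th:both}(a).

Conversely, assume (ii) and fix $a\in A^\epsilon$. For $R>0$, the
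sequence $b=(R^{1/\epsilon_n})_n$ is a unit of $A^\epsilon$, and
$M(z)=(z-a)/b$ is a rescaling of radius $R$. We have
$(M_*\nu)(\{\xi_g\})=\nu(\{\xi_{a_\cU,R}\})=0$ for all but countably many
$R$. For those $R$, assertion (ii) for
$M\circ f\circ M^{-1}\in\Rat_d(A^\epsilon)$ is exactly \eqref{eq:hyp}.
Hence $\lambda=\nu$ by Lemma \ref{th:both}(b).
\end{proof}

\end{document}
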